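\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title{Lifting the algebra of indexing systems without word problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\s}[1]{\mathscr{#1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Op}{\mathbf{Op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coind}{coind}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{abstract}
Rubin showed that coproducts of $N$ operads, and Boardman--Vogt tensor products of cofibrant $N$ operads, realize joins of indexing systems. His argument solves the word problems for these operads. We give a short proof that identifies neither operad. For the tensor product, we record the address of each input in a product of two free monoids. For the coproduct, we count orbits to obtain one symmetric sequence that is a free module over both factors.

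We also give direct proofs of Rubin's formulas for the transfer systems of derived inductions, restrictions, and coinductions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A homotopy commutative multiplication on a $G$-space or $G$-spectrum may come with many norm maps or with none at all. Blumberg and Hill \cite{BH} introduced $N_\infty$ operads to describe the possibilities, and they attached to each such operad $\s{O}$ an indexing system $A(\s{O})$, which lists its norms. They showed that $A(\s{O})$ determines $\s{O}$ up to equivalence, and it was later shown in \cite{BonPer}, \cite{GutWhite}, and \cite{RubComb} that every indexing system occurs.

Indexing systems form a lattice, and they can be moved along group homomorphisms. One would like to know which constructions on operads induce these operations. Products induce meets \cite[Proposition 5.1]{BH}, and Blumberg and Hill conjectured that tensor products of suitably cofibrant operads induce joins \cite[Conjecture 6.27]{BH}. Rubin \cite{Rub} answered the corresponding questions for discrete models of $N_\infty$ operads. The purpose of this paper is to give simpler proofs of his two main theorems.

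Here are the statements. Throughout, $G$ is a finite group, and an \emph{$N$ operad} is a $\Sigma$-free operad in $G$-sets with a $G$-fixed operation in each arity.

\begin{thmA}[\cite{Rub}] Let $\s{O}$ and $\s{P}$ be $N$ operads.
\begin{enumerate}
\item Their product $\s{O}\times\s{P}$ is an $N$ operad with indexing system $A(\s{O})\land A(\s{P})$.
\item Their coproduct $\s{O}*\s{P}$ is an $N$ operad with indexing system $A(\s{O})\lor A(\s{P})$.
\item If each of them is a retract of a free operad, then their tensor product $\s{O}\otimes\s{P}$ is an $N$ operad with indexing system $A(\s{O})\lor A(\s{P})$.
\end{enumerate}
\end{thmA}

The second theorem concerns marked operads, which are operads in $G$-sets with chosen $G$-fixed operations in arities $0$ and $2$. It is phrased in terms of the transfer system $\to_{\s{O}}$, which records the orbits in $A(\s{O})$. The maps $f_L$, $f_L^{-1}$, and $f_R$ are recalled in \S\ref{subsec:images}.

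\begin{thmB}[\cite{Rub}] Let $f:G\to G'$ be a homomorphism of finite groups, let $\s{O}$ be a marked $G$-operad, and let $\s{O}'$ be a marked $G'$-operad.
\begin{enumerate}
\item The transfer system of $\mathbb{L}\res_f\s{O}'$ is $f_L^{-1}(\to_{\s{O}'})$.
\item The transfer system of $\mathbb{R}\coind_f\s{O}$ is $f_R(\to_{\s{O}})$.
\item If $f$ is injective, then the transfer system of $\mathbb{L}\ind_f\s{O}$ is $f_L(\to_{\s{O}})$.
\end{enumerate}
\end{thmB}

The difficulty lies in parts (2) and (3) of Theorem A. Coproducts and tensor products are quotients of free operads, and passing to a quotient can enlarge stabilizers. In \cite[Appendix A]{Rub}, this is ruled out by finding equivariant normal forms. That requires a term model for free $G$-operads, a confluence criterion, and two rewriting systems, each with a termination argument and a case analysis of overlapping substitutions. The proof then appeals to the calculation of the admissible sets of a free operad, which is the main technical result of \cite{RubComb}.

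We use none of these ingredients. To bound the stabilizers of an operad, it suffices to map it equivariantly to something with small stabilizers. The map need not be injective, and maps out of coproducts and tensor products are supplied by their universal properties. We map a tensor product of free operads to an operad of tuples in a product of two free monoids, and we bound the stabilizers in the image by removing one letter at a time (Theorem \ref{thm:tensor}). The bound for free operads is a special case. For the coproduct, we take a symmetric sequence $X$ with very many orbits of every permitted type. Counting orbits shows that $\s{O}\circ X\cong X\cong\s{P}\circ X$, so $\s{O}*\s{P}$ acts on $X$, and hence maps to it (Theorem \ref{thm:coprod}). The normal forms of \cite{Rub} carry more information than Theorem A does, and we do not recover them.

The gain for Theorem B is more modest. In \cite{Rub}, part (1) is computed from a double coset formula, and the other parts follow from Quillen adjunctions, the classification of $N_\infty$ operads, and the uniqueness of adjoints. We read all three parts off from stabilizers.

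Several of the ideas below have precedents. The reduction of Theorem A to an upper bound, and the passage to retracts, follow \cite{Rub}. The operad of tuples in a monoid was studied by Giraudo \cite{Gir}, and operads of ``disjoint'' tuples are used to realize transfer systems in \cite{SzcReal} and \cite{CCM}. The closest antecedent of our address map is the cut operad of Bremner and Dotsenko \cite{BD}. Working nonequivariantly, and without generators of arity $0$ or $1$, they represent tensor products of free operads by subdivisions of a cube. They prove by homological methods that the representation is faithful, and they obtain $\Sigma$-freeness. Pairs of words also serve as addresses of rectangles in \cite{Brin}, and our induction adapts the usual analysis of a tree from its root (cf. \cite{BonPer} and \cite{RubComb}). The coproduct argument combines an Eilenberg swindle with van der Waerden's idea of studying a free product through an action \cite{vdW}. Ad\'amek, Bowler, Levy, and Milius \cite{ABLM} likewise transport two free algebra structures to one object, and they relate coproducts of monads on sets to common fixed points. Coinduction from a subgroup was first treated in \cite[\S6.2]{BH}.

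Since \cite{Rub} appeared, Stewart \cite{Stew} has proved an $\infty$-categorical form of Blumberg and Hill's conjecture, and Szczesny \cite{SzcAdd} has proved additivity for equivariant little disks. These results concern different tensor products from the one in Theorem A, and we know of no earlier proof of parts (2) and (3) other than Rubin's.

\subsection*{Organization} Definitions are collected in \S\ref{sec:background}. We prove Theorem A in \S\ref{sec:lattice} and Theorem B in \S\ref{sec:change}. A reader who knows the subject can read Definition \ref{defn:bounded} and go straight to \S\ref{sec:lattice}.

\section{Admissible sets of discrete operads}\label{sec:background}

This section fixes notation. We recall indexing systems in \S\ref{subsec:ind}, and we relate them to symmetric sequences and operads in \S\ref{subsec:ops}.

\subsection{Indexing systems and transfer systems}\label{subsec:ind}

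A \emph{$G$-indexing system} $\I$ assigns to each subgroup $H\subset G$ a class $\I(H)$ of finite $H$-sets that includes those with trivial action. These classes must be closed under isomorphism, conjugation, restriction, passage to $H$-subsets, and finite disjoint unions. They must also be closed under \emph{self-induction}: if $H/K\in\I(H)$ and $T\in\I(K)$, then $H\times_K T\in\I(H)$. The meet of two indexing systems is their intersection, and their join is the least indexing system containing both.

A \emph{$G$-transfer system} is a partial order $\to$ on the subgroups of $G$ that refines inclusion, is invariant under conjugation, and is closed under restriction, meaning that $K\to H$ and $L\subset H$ imply $K\cap L\to L$. An indexing system $\I$ gives a transfer system, in which $K\to H$ when $H/K\in\I(H)$. This is an isomorphism between the two lattices (\cite{BBR}, \cite[Theorem 3.7]{RubChar}). Note that a finite $H$-set belongs to $\I$ exactly when all of its orbits do.

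\subsection{Symmetric sequences and operads}\label{subsec:ops}

A \emph{symmetric sequence} $S$ consists of a left $G\times\Sigma_n$-set $S(n)$ for each $n\geq0$. It is \emph{$\Sigma$-free} if each $\Sigma_n$ acts freely. Numbering the elements of an $n$-element $H$-set $T$ gives a homomorphism $\sigma:H\to\Sigma_n$, and we write
\[
\Gamma(T)=\{(h,\sigma(h))\mid h\in H\}\subset G\times\Sigma_n .
\]
Every subgroup that meets $\Sigma_n$ trivially has this form. We say that $S$ \emph{admits} $T$ if $\Gamma(T)$ fixes some $x\in S(n)$, and we call $x$ a \emph{witness} for $T$. The class of all sets admitted by $S$ is denoted $A(S)$.

\begin{defn}\label{defn:bounded} Let $\I$ be an indexing system. A symmetric sequence $S$ is \emph{$\I$-bounded} if it is $\Sigma$-free and $A(S)\subset\I$. Equivalently, the stabilizer of each element of $S$ is $\Gamma(T)$ for some $T$ in $\I$.
\end{defn}

Disjoint unions of $\I$-bounded sequences are $\I$-bounded. We use the next observation constantly.

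\begin{lem}\label{lem:map} If there is a map $S\to S'$ of symmetric sequences, then $A(S)\subset A(S')$. If moreover $S'$ is $\I$-bounded, then so is $S$.
\end{lem}

\begin{proof} A subgroup that fixes an element also fixes its image.
\end{proof}

Our operads are symmetric operads in $G$-sets, with composition $\gamma$, and $F(S)$ is the free operad on $S$. Two operad maps $\alpha:\s{O}\to\s{R}$ and $\beta:\s{P}\to\s{R}$ \emph{interchange} if, for all $m,n\geq0$, $x\in\s{O}(m)$, and $y\in\s{P}(n)$, the operations
\[
\gamma(\alpha x;\beta y,\dots,\beta y)\quad\text{and}\quad\gamma(\beta y;\alpha x,\dots,\alpha x)
\]
differ by the permutation that transposes an $m\times n$ array of inputs. The tensor product $\s{O}\otimes\s{P}$ is the universal target of an interchanging pair. It is a quotient of the coproduct $\s{O}*\s{P}$.

The following is the discrete form of \cite[Theorem 4.17]{BH}. We recall the argument to make clear that it does not need $\Sigma$-freeness.

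\begin{lem}\label{lem:BH} If an operad $\s{O}$ has operations $u\in\s{O}(0)^G$ and $p\in\s{O}(2)^G$, then $A(\s{O})$ is an indexing system.
\end{lem}

\begin{proof} Closure under isomorphism, conjugation, and restriction holds for any symmetric sequence. The equivariance of $\gamma$ provides the remaining witnesses. Composites of $u$, $\id$, and $p$ witness the trivial actions. If $x$ witnesses an $H$-set, then inserting $u$ at the inputs outside an $H$-subset gives a witness for that subset. If $x$ and $y$ witness two $H$-sets, then $\gamma(p;x,y)$ witnesses their disjoint union. If $x$ witnesses $H/K=\{h_1K,\dots,h_kK\}$ and $y$ witnesses a $K$-set $T$, then $\gamma(x;h_1y,\dots,h_ky)$ witnesses $H\times_KT$.
\end{proof}

For such an operad, $\to_{\s{O}}$ denotes the transfer system corresponding to $A(\s{O})$.

\section{Operadic tensor products and coproducts}\label{sec:lattice}

Fix an indexing system $\I$. We show that $\I$-boundedness is inherited by tensor products of free operads (Theorem \ref{thm:tensor}) and by coproducts of arbitrary operads (Theorem \ref{thm:coprod}). Theorem A is deduced in \S\ref{subsec:proofA}.

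\subsection{Tensor products of free operads}

\begin{thm}\label{thm:tensor} If $S_1$ and $S_2$ are $\I$-bounded symmetric sequences, then the operad $F(S_1)\otimes F(S_2)$ is $\I$-bounded.
\end{thm}

We first construct a map out of this operad. If $G$ acts on a monoid $M$ by automorphisms, then there is an operad $\s{T}(M)$ with $\s{T}(M)(n)=M^n$. Its identity is $(1)$, and its action and composition are
\begin{align*}
(g,\sigma)(m_1,\dots,m_n)&=(gm_{\sigma^{-1}1},\dots,gm_{\sigma^{-1}n}),\\
\gamma\big((m_i)_i;(w_{1j})_j,\dots,(w_{kj})_j\big)&=(m_iw_{ij})_{i,j},
\end{align*}
where the pairs $(i,j)$ are in lexicographic order.

For a symmetric sequence $S$, let
\[
E(S)=\coprod_{n\geq0}\big(S(n)\times\{1,\dots,n\}\big)/\Sigma_n ,
\]
so that $[\sigma s,\sigma i]=[s,i]$, and let $G$ act by $g[s,i]=[gs,i]$. We think of $[s,i]$ as the $i$th input of $s$. The formula
\[
\ve(s)=([s,1],\dots,[s,n])
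\]
defines a $G\times\Sigma_n$-map $S(n)\to E(S)^n$.

Now let $M_r$ be the free monoid on the $G$-set $E(S_r)$, for $r=1,2$, and regard $M_1$ and $M_2$ as submonoids of $M=M_1\times M_2$. Then $\ve$ extends to operad maps $F(S_r)\to\s{T}(M_r)\subset\s{T}(M)$. These interchange: for tuples $(a_i)$ in $M_1$ and $(b_j)$ in $M_2$, possibly empty, the two composites are $(a_ib_j)_{i,j}$ and $(b_ja_i)_{j,i}$, and $a_ib_j=b_ja_i$. We obtain an operad map
\[
\vp:F(S_1)\otimes F(S_2)\longrightarrow\s{T}(M).
\]
Informally, $\vp$ assigns an address to each leaf of a tree. The address is the path from the root to that leaf, sorted into its $S_1$-steps and its $S_2$-steps.

\begin{ex} Let $G=C_4=\langle g\rangle$, and suppose that $s\in S_1(2)$ witnesses $C_4/C_2$ and $t\in S_2(2)$ witnesses $C_2/1$. Then $\ve(s)=(a,ga)$ with $g^2a=a$, and $\ve(t)=(b,g^2b)$. The addresses of $\gamma(s;t,gt)$ are
\[
(a,b),\quad(a,g^2b),\quad(ga,gb),\quad(ga,g^3b).
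\]
They form a free $C_4$-orbit. Reading the first letter maps this orbit onto $C_4/C_2$ with fiber $C_2/1$, which exhibits it as a self-induction.
\end{ex}

The general argument is the same, once we have the right inductive hypothesis.

\begin{defn} A tuple of elements of a $G$-set is an \emph{$\I$-tuple} if its entries are distinct and, for every subgroup $H\subset G$, every $H$-orbit that consists of entries belongs to $\I(H)$.
\end{defn}

\begin{lem}\label{lem:gen} If $S$ is $\I$-bounded and $s\in S(n)$, then $\ve(s)$ is an $\I$-tuple.
\end{lem}

\begin{proof} The entries are distinct because $S$ is $\Sigma$-free. Suppose that the orbit $H[s,i]$ consists of entries. Then $hs\in\Sigma_ns$ for each $h\in H$, so there is a unique $\sigma(h)\in\Sigma_n$ with $(h,\sigma(h))s=s$. By uniqueness, $\sigma$ is a homomorphism. The $H$-set $T$ that it defines is witnessed by $s$, so $T\in\I(H)$. Since $h[s,j]=[s,\sigma(h)j]$, our orbit is isomorphic to an $H$-subset of $T$.
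\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tensor}] It suffices to show that $\vp(q)$ is an $\I$-tuple for every operation $q$. Indeed, a tuple with distinct entries is fixed by no nontrivial permutation. If it is fixed by $\Gamma(T)$ for an $H$-set $T$, then its entries form an $H$-set isomorphic to $T$. For an $\I$-tuple, this forces all orbits of $T$, and hence $T$ itself, to lie in $\I(H)$.

The tensor product is generated by $S_1\sqcup S_2$. Thus each of its operations is obtained from $\id$ by finitely many permutations and steps of the form
\[
(q_1,\dots,q_k)\longmapsto q=\gamma(s;q_1,\dots,q_k),\qquad s\in S_r(k),\quad r\in\{1,2\},\quad k\geq0 .
\]
The tuple $\vp(\id)=(1)$ is an $\I$-tuple, and permutations preserve $\I$-tuples. So consider a step as above, and assume that each $\vp(q_i)$ is an $\I$-tuple, with set of entries $W_i$. By Lemma \ref{lem:gen}, $\ve(s)=(e_1,\dots,e_k)$ is also an $\I$-tuple.

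The entries of $\vp(q)$ are the products $e_iw$ with $w\in W_i$. Multiplication $E(S_r)\times M\to M$ is an injective $G$-map, because a nonempty word determines its first letter and its remainder. We may therefore replace these entries by the pairs $(e_i,w)$, which are distinct. Suppose that $Z=H(e_i,w)$ is an orbit consisting of such pairs, and let $K$ be the stabilizer of $e_i$ in $H$. The projection of $Z$ to the first factor is an orbit inside $\{e_1,\dots,e_k\}$, so $H/K\in\I(H)$. The fiber over $e_i$ is the orbit $Kw$, and it lies inside $W_i$, so $Kw\in\I(K)$. By self-induction,
\[
Z\cong H\times_K Kw\in\I(H).
\]
Hence $\vp(q)$ is an $\I$-tuple.
\end{proof}

In particular, we recover the bound on free operads from \cite{RubComb}.

\begin{cor}\label{cor:free} If $S$ is $\I$-bounded, then so is $F(S)$.
\end{cor}

\begin{proof} The operad $F(S)$ maps to $F(S)\otimes F(\varnothing)$.
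\end{proof}

\begin{rem} Addresses cannot be used for arbitrary $N$ operads. Inserting the constant of $\s{T}(M)$ into a tuple deletes an entry, so any operad map to $\s{T}(M)$ sends a strictly unital binary operation to $(1,1)$. This is why coproducts need a second idea.
\end{rem}

\subsection{Coproducts}

We recall the formal properties of the composition product \cite{Kelly}. For a symmetric sequence $X$, put
\[
X^{\boxtimes k}(n)=\coprod_{n_1+\dots+n_k=n}\Sigma_n\times_{\Sigma_{n_1}\times\dots\times\Sigma_{n_k}}\big(X(n_1)\times\dots\times X(n_k)\big),
\]
where $G$ acts diagonally and $\Sigma_k$ permutes the factors. The product
\[
S\circ X=\coprod_{k\geq0}\big(S(k)\times X^{\boxtimes k}\big)/\Sigma_k
\]
is a monoidal structure on symmetric sequences. Its unit $\mathbf{1}$ is a single point in arity $1$, and its monoids are operads. The functor $(-)\circ X$ has a right adjoint $[X,-]$, where $[X,Y](k)$ is the set of $\Sigma$-equivariant maps $X^{\boxtimes k}\to Y$ with $G$ acting by conjugation. Consequently, $[X,X]$ is an operad, and left module structures $\s{O}\circ X\to X$ correspond to operad maps $\s{O}\to[X,X]$.

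\begin{thm}\label{thm:coprod} If $\s{O}$ and $\s{P}$ are $\I$-bounded operads, then $\s{O}*\s{P}$ is $\I$-bounded.
\end{thm}

\begin{proof} Choose an infinite cardinal $\kappa$ that is at least the cardinality of every $\s{O}(n)$ and $\s{P}(n)$. Call a $G\times\Sigma_n$-orbit \emph{permitted} if it is isomorphic to $(G\times\Sigma_n)/\Gamma(T)$ for some $T$ in $\I$. Let $X(n)$ consist of $\kappa$ orbits of each permitted isomorphism type. Then $X$ is $\I$-bounded.

We claim that $\s{O}\circ X\cong X$. The operad $\s{F}=F(\s{O}\sqcup X)$ is $\I$-bounded by Corollary \ref{cor:free}, and there is a map $\s{O}\circ X\to\s{F}\circ\s{F}\to\s{F}$. Thus $(\s{O}\circ X)(n)$ has only permitted orbits. It has at least $\kappa$ orbits of each permitted type, because it contains $\{\id\}\times X(n)$, and it has at most $\kappa$ elements. This proves the claim.

Now $\s{O}\circ X$ is a left $\s{O}$-module, namely the free one on $X$. Transporting this structure along an isomorphism makes $X$ a left $\s{O}$-module. In the same way, $X$ is a left $\s{P}$-module. The resulting operad maps $\s{O}\to[X,X]\leftarrow\s{P}$ induce a map from $\s{O}*\s{P}$, so $X$ is a left $\s{O}*\s{P}$-module. Since $\I(G)$ contains the one-point set, $X(1)$ has a $G$-fixed element, that is, there is a map $\mathbf{1}\to X$. We obtain a map of symmetric sequences
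\[
\s{O}*\s{P}\cong(\s{O}*\s{P})\circ\mathbf{1}\longrightarrow(\s{O}*\s{P})\circ X\longrightarrow X,
\]
and Lemma \ref{lem:map} finishes the proof.
\end{proof}

\subsection{Meets and joins}\label{subsec:proofA}

What remains is formal.

\begin{proof}[Proof of Theorem A] A subgroup of $G\times\Sigma_n$ has a fixed point in $\s{O}(n)\times\s{P}(n)$ exactly when it has one in each factor. This gives (1).

Let $\I=A(\s{O})\lor A(\s{P})$, so that $\s{O}$ and $\s{P}$ are $\I$-bounded. Then $\s{O}*\s{P}$ is $\I$-bounded by Theorem \ref{thm:coprod}. In the situation of (3), let $\s{O}$ and $\s{P}$ be retracts of $F(S_1)$ and $F(S_2)$. The maps $S_1\to F(S_1)\to\s{O}$ and $S_2\to F(S_2)\to\s{P}$ show that $S_1$ and $S_2$ are $\I$-bounded. The sections induce a map $\s{O}\otimes\s{P}\to F(S_1)\otimes F(S_2)$, so $\s{O}\otimes\s{P}$ is $\I$-bounded by Theorem \ref{thm:tensor}.

Let $\s{R}$ be $\s{O}*\s{P}$ in case (2) and $\s{O}\otimes\s{P}$ in case (3). We have shown that $\s{R}$ is $\Sigma$-free and that $A(\s{R})\subset\I$. It receives maps from $\s{O}$ and $\s{P}$, so it has $G$-fixed operations in all arities, and $A(\s{R})$ contains $A(\s{O})$ and $A(\s{P})$. Thus $\s{R}$ is an $N$ operad. Since $A(\s{R})$ is an indexing system by Lemma \ref{lem:BH}, it equals $\I$.
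\end{proof}

\section{Operadic change of group}\label{sec:change}

We recall the constructions that appear in Theorem B in \S\ref{subsec:images}, and we compute the three transfer systems in \S\ref{subsec:calc}. The only input from \S\ref{sec:lattice} is Corollary \ref{cor:free}.

\subsection{Images, inverse images, and derived functors}\label{subsec:images}

Fix a homomorphism $f:G\to G'$ of finite groups. Given a $G$-transfer system $\to$ and a $G'$-transfer system $\rightsquigarrow$, the following are defined in \cite[\S5]{Rub}:
\begin{enumerate}
\item $f_L(\to)$ is the least $G'$-transfer system that contains $(fK,fH)$ whenever $K\to H$;
\item $f_L^{-1}(\rightsquigarrow)$ is the least $G$-transfer system that contains $(f^{-1}K',f^{-1}H')$ whenever $K'\rightsquigarrow H'$;
\item $f_R(\to)$ is the greatest $G'$-transfer system all of whose pairs $(K',H')$ satisfy $f^{-1}K'\to f^{-1}H'$.
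\end{enumerate}

Let $\Op^G_+$ be the category of marked $G$-operads and maps that preserve the markings. Pulling back the action gives a functor $\res_f:\Op^{G'}_+\to\Op^G_+$, and Kan extension gives its left adjoint $\ind_f$ and right adjoint $\coind_f$. We use the same names for the analogous functors on symmetric sequences. The free marked operad on $S$ is
\[
F_+(S)=F\Big(S\sqcup\frac{G\times\Sigma_0}{G}\sqcup\frac{G\times\Sigma_2}{G}\Big).
\]
The two added orbits admit only trivial actions, so $F_+(S)$ is $\I$-bounded whenever $S$ is, by Corollary \ref{cor:free}. Restriction commutes with the forgetful functor to symmetric sequences, and therefore $\ind_fF_+\cong F_+\ind_f$. Coinduction also commutes with the forgetful functor, because limits of marked operads are formed levelwise.

The derived functors in Theorem B refer to the model structure on $\Op^G_+$ from \cite{RubComb}. A map is a weak equivalence when its source and target admit the same sets, every object is fibrant, and the cofibrant objects are the retracts of the operads $F_+(S)$ with $S$ a $\Sigma$-free sequence. Taking $\I$ to be maximal above shows that cofibrant operads are $\Sigma$-free. One computes $\mathbb{L}\res_f$ and $\mathbb{L}\ind_f$ on cofibrant replacements, while $\mathbb{R}\coind_f$ needs no replacement. We use the model structure only to give these symbols their meaning.

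\subsection{The transfer systems}\label{subsec:calc}

We begin with restriction.

\begin{prop}\label{prop:res} If $\s{Q}$ is a $\Sigma$-free marked $G'$-operad, then the transfer system of $\res_f\s{Q}$ is $f_L^{-1}(\to_{\s{Q}})$.
\end{prop}

\begin{proof} Suppose that $K'\to_{\s{Q}}H'$. A witness for $H'/K'$ in $\s{Q}$ is also a witness, in $\res_f\s{Q}$, for $H'/K'$ regarded as an $f^{-1}H'$-set. The orbit of the identity coset is $f^{-1}H'/f^{-1}K'$, so $\res_f\s{Q}$ admits this orbit. Hence its transfer system contains $f_L^{-1}(\to_{\s{Q}})$.

Conversely, let $x$ witness $H/K$ in $\res_f\s{Q}$, and let $\sigma:H\to\Sigma_n$ describe the action on $H/K$. Then $(f(h),\sigma(h))$ fixes $x$ for all $h\in H$. By $\Sigma$-freeness, $\sigma$ is trivial on $H\cap\ker f$, so $H\cap\ker f\subset K$. Thus $f$ identifies $H/K$ with $fH/fK$, and $x$ witnesses $fH/fK$ in $\s{Q}$. It follows that $f_L^{-1}(\to_{\s{Q}})$ contains $(f^{-1}fK,f^{-1}fH)$, and hence also its restriction $(H\cap f^{-1}fK,H)=(K,H)$.
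\end{proof}

\begin{prop}\label{prop:coind} If $\s{O}$ is any marked $G$-operad, then the transfer system of $\coind_f\s{O}$ is $f_R(\to_{\s{O}})$.
\end{prop}

\begin{proof} Let $K'\subset H'\subset G'$, let $T=H'/K'$, and let $n=|T|$. By adjunction, $\coind_f\s{O}$ admits $T$ if and only if there is a $G\times\Sigma_n$-map
\[
(G'\times\Sigma_n)/\Gamma(T)\longrightarrow\s{O}(n).
\]
Every orbit of the source contains a coset $(g,1)\Gamma(T)$ with $g\in G'$. The stabilizer of this coset is $\Gamma(T_g)$, where $T_g$ is the set $T$ with $y\in f^{-1}(gH'g^{-1})$ acting as $g^{-1}f(y)g$. So the map exists if and only if $\s{O}$ admits every $T_g$. The stabilizer of a point $hK'\in T_g$ is $f^{-1}(ghK'(gh)^{-1})$, and $ghH'(gh)^{-1}=gH'g^{-1}$. Passing to orbits, we find that $\coind_f\s{O}$ admits $H'/K'$ if and only if
\[
f^{-1}(gK'g^{-1})\to_{\s{O}}f^{-1}(gH'g^{-1})\quad\text{for all }g\in G'.
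\]
Thus the transfer system of $\coind_f\s{O}$ is the greatest conjugation-invariant set of pairs $K'\subset H'$ that satisfy $f^{-1}K'\to_{\s{O}}f^{-1}H'$. In particular, it is the greatest transfer system of such pairs.
\end{proof}

\begin{prop}\label{prop:ind} If $f$ is injective and $\s{Q}$ is a cofibrant marked $G$-operad, then the transfer system of $\ind_f\s{Q}$ is $f_L(\to_{\s{Q}})$.
\end{prop}

\begin{proof} Regard $G$ as a subgroup of $G'$, and let $\I'$ correspond to $f_L(\to_{\s{Q}})$. It is the least $G'$-indexing system that contains $A(\s{Q})$. The unit $\s{Q}\to\res_f\ind_f\s{Q}$ shows that $\ind_f\s{Q}$ admits every set in $A(\s{Q})$, so $\I'\subset A(\ind_f\s{Q})$.

For the other inclusion, write $\s{Q}$ as a retract of $F_+(S)$ with $S$ a $\Sigma$-free sequence. Then $S$ maps to $\s{Q}$, so it is $A(\s{Q})$-bounded. The stabilizers in
\[
(\ind_fS)(n)=(G'\times\Sigma_n)\times_{G\times\Sigma_n}S(n)
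\]
are conjugates of stabilizers in $S(n)$. Hence $\ind_fS$ is $\I'$-bounded, and so is $F_+(\ind_fS)$. The map $\ind_f\s{Q}\to\ind_fF_+(S)\cong F_+(\ind_fS)$ now gives $A(\ind_f\s{Q})\subset\I'$.
\end{proof}

\begin{proof}[Proof of Theorem B] The three propositions show that $\coind_f$ preserves all weak equivalences, that $\res_f$ preserves weak equivalences between cofibrant operads, and that $\ind_f$ does the same when $f$ is injective. So the derived functors are defined. Cofibrant replacement does not change the transfer system, and therefore parts (1), (2), and (3) follow from Propositions \ref{prop:res}, \ref{prop:coind}, and \ref{prop:ind}, respectively.
\end{proof}

\end{document}
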